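\documentclass[11pt,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Fopt}{F_{\mathrm{opt}}}
\newcommand{\Fmax}{F_{\mathrm{max}}}
\begin{document}

\title{Optimal transfer and cloning of photon polarization states with finite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous variable teleportation of a polarized photon produces a random
number of imperfect clones. We determine the best clones that any protocol
can deliver with the same entanglement. For $M$ input photons, $N\geq M$
output photons, an arbitrary pure entangled state and an arbitrary success
probability, we derive the exact maximum of the cloning fidelity over all
local operations and classical communication, and give a protocol that
attains it. Four-mode squeezed light with entanglement parameter $q$ can
deliver $N$ optimal clones with certainty if and only if
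$(1-q^2)^2\leq 1-M/(N+1)$, which corresponds to 4.0 dB for $1\to 2$ cloning.
For a single input photon, the maximal fidelity without post-selection
exceeds the post-selected fidelity of the standard protocol for every $N$ and
every $0<q<1$.
\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation \cite{Ben93}, shared entanglement and a classical
message replace the transmission of a quantum system. The continuous variable
(CV) version \cite{Vai94,Bra98,Fur98} takes its entanglement from squeezed
light, so it always operates with a non-maximally entangled state.

Ide and Hofmann \cite{Ide05} showed that two-channel CV teleportation clones a
polarization qubit by accident. If $N$ photons are found in the output, each
has the input polarization with probability
\begin{equation}
F_N^{\mathrm{CV}}=\frac{2N+1}{3N}-\frac{1}{3N}\,\frac{(N+2)\nu^2}{N+2\nu^2},
\qquad \nu=\frac{1-q}{1+q},
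\label{cv}
\end{equation}
where $0\leq q<1$ is the entanglement parameter. The optimal cloning fidelity
$(2N+1)/(3N)$ \cite{Gis97} is approached only for $q\to1$. The same authors
identified the remaining error as white noise \cite{Ide07}, and pointed out
that a suitable non-unit gain removes it \cite{Hof06} (see also
ref.~\cite{Tak13}). The number of clones then remains random, and any given
number is rare when the squeezing is weak.

Telecloning protocols \cite{Mur99,Dur00,Haw26} deliver a fixed number of
optimal clones from a specially prepared state, which carries at least one
ebit between the sender and the other parties. Particular strategies for
partially entangled states lose either fidelity or determinism
\cite{Gor07,Ara17}, although such states can suffice for restricted input sets
\cite{Wan11}. An optimization over all protocols has been carried out for
ordinary teleportation with a pure state \cite{Ban00,Vid00}. More recently,
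the pure states that simulate a given qubit-to-qubit channel exactly have been
characterized \cite{Fan26}, and the asymptotic entanglement cost of channels
with a qubit input or output has been found \cite{Cost26}. To our knowledge,
the best cloning fidelity obtainable from one copy of a given entangled state
has not been determined.

In the following, we solve this problem for the polarization of $M$ input
photons and $N\geq M$ output photons. The main result, eq.~(\ref{main}), holds
for every pure entangled state and every success probability. It rests on a
lower bound for the polarization error of a transfer operator in terms of its
singular values, eq.~(\ref{key}). We then evaluate the result for squeezed
light and extend part of it to more than two modes.

\section{Transfer operator formalism for arbitrary protocols}
\label{sec:form}

Let $\mathcal H_n$ be the space of $n$ photons in $d$ modes, and let $D_n$ be
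its dimension. Polarization corresponds to $d=2$, with Fock states
$\ket{n_H;n_V}$ and $D_n=n+1$. In this section $d\geq2$ is arbitrary. The
sender, Alice, holds $M\geq1$ photons in a beam $A$, all in the same unknown
mode $\psi$,
\begin{equation}
\ket{\psi^M}=\frac{(\hat a_\psi^\dagger)^M}{\sqrt{M!}}\ket{\mathrm{vac}},
\qquad \hat a_\psi^\dagger=\sum_\sigma\psi_\sigma\hat a_\sigma^\dagger .
\end{equation}
The unit vector $\psi$ is uniformly distributed. Alice and the receiver, Bob,
share a pure state of finite or infinite Schmidt rank,
\begin{equation}
\ket{\Lambda}=\sum_{i\geq0}\sqrt{\lambda_i}\,\ket{i}_R\ket{i}_B,
\qquad \lambda_0\geq\lambda_1\geq\dots
\end{equation}
We refer to the $\lambda_i$ as Schmidt coefficients. For any non-negative
sequence $x$ we define the tail sums
\begin{equation}
t_k(x)=\sum_{i\geq k}x_i .
\end{equation}

Alice and Bob may use any local operations and classical communication (LOCC),
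and they may reject some outcomes. In an accepted run Bob holds $N\geq M$
photons, with annihilation operators $\hat b_\sigma$. This covers CV
teleportation with any gain, followed by post-selection of the photon number.
We regard all discarded systems as measured. An accepted record $r$ of
outcomes then acts as a product $\hat A_r\otimes\hat B_r$, where $\hat A_r$
maps the states of $A$ and $R$ to numbers, $\hat B_r$ maps $B$ into
$\mathcal H_N$, and
\begin{equation}
\sum_r\hat A_r^\dagger\hat A_r\otimes\hat B_r^\dagger\hat B_r\leq\hat 1 .
\label{complete}
\end{equation}
For continuous outcomes, sums over $r$ are integrals. As in the CV case
\cite{Hof00}, the conditional output is given by a transfer operator from
$\mathcal H_M$ to $\mathcal H_N$,
\begin{equation}
\hat T_r\ket{\phi}=(\hat A_r\otimes\hat B_r)\ket{\phi}\ket{\Lambda}.
\end{equation}
We write $\hat X_r=\hat T_r/\sqrt{D_M}$ and
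$\|\hat X\|^2=\mathrm{Tr}\,\hat X^\dagger\hat X$. Since
$\int d\psi\,\ket{\psi^M}\bra{\psi^M}=\hat1/D_M$, the average success
probability is $p=\sum_r\|\hat X_r\|^2$. We assume $p>0$.

The entanglement restricts the singular values of the transfer operators. Let
$x^r_0\geq x^r_1\geq\dots$ be the eigenvalues of $\hat X_r^\dagger\hat X_r$.
Splitting $\ket\Lambda$ into the terms with $i<k$ and those with $i\geq k$
gives $\hat X_r=\hat X_r'+\hat X_r''$, where $\hat X_r'$ has rank at most $k$.
The squared distance from $\hat X_r$ to the set of operators of rank at most
$k$ is $t_k(x^r)$, so $t_k(x^r)\leq\|\hat X_r''\|^2$. By eq.~(\ref{complete}),
$\sum_r\|\hat X_r''\|^2\leq t_k(\lambda)$. Hence
\begin{equation}
\sum_r t_k(x^r)\leq t_k(\lambda).
\label{tails}
\end{equation}
This is the known monotonicity of the tail sums \cite{Vid99,Jon99,Ghe08},
written for transfer operators.

As in ref.~\cite{Ide05}, the fidelity $F$ is the fraction of the accepted
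output photons that occupy the input mode,
\begin{equation}
pF=\frac1N\sum_r\int d\psi\,
\bra{\psi^M}\hat T_r^\dagger\,\hat b_\psi^\dagger\hat b_\psi\,\hat T_r\ket{\psi^M}.
\end{equation}
From $\hat a_\sigma\ket{\psi^{M+1}}=\sqrt{M+1}\,\psi_\sigma\ket{\psi^M}$ and
$(M+1)D_{M+1}=(M+d)D_M$, we have on $\mathcal H_M$
\begin{equation}
\int d\psi\,\psi_\sigma\psi_\tau^*\ket{\psi^M}\bra{\psi^M}
=\frac{\hat a_\sigma\hat a_\tau^\dagger}{(M+d)D_M}
=\frac{\delta_{\sigma\tau}+\hat a_\tau^\dagger\hat a_\sigma}{(M+d)D_M}.
\end{equation}
Therefore $pF=\sum_r(N\|\hat X_r\|^2+\|\mathcal L(\hat X_r)\|^2)/[N(M+d)]$,
where
\begin{equation}
\mathcal L(\hat X)=\sum_\sigma\hat b_\sigma\hat X\hat a_\sigma^\dagger
\end{equation}
maps $\mathcal H_{M-1}$ to $\mathcal H_{N-1}$. We define the error of a
transfer operator by
\begin{equation}
\Delta(\hat X)=M(N+d-1)\|\hat X\|^2-\|\mathcal L(\hat X)\|^2 .
\label{delta}
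\end{equation}
The fidelity then reads
\begin{equation}
F=\Fopt-\frac{\sum_r\Delta(\hat X_r)}{pN(M+d)},
\qquad
\Fopt=\frac{N+M(N+d-1)}{N(M+d)} .
\label{fid}
\end{equation}
Here $\Fopt$ is the fidelity of the optimal $M\to N$ cloning machine
\cite{Gis97,Bru98,Wer98}. The task is to minimize the total error under the
constraints (\ref{tails}).

\section{Polarization errors of a transfer operator}
\label{sec:key}

We now set $d=2$. Consider first the diagonal operators
\begin{equation}
\hat X(x)=\sum_{k=0}^M\sqrt{x_k}\,\ket{N-k;k}\bra{M-k;k}.
\label{diag}
\end{equation}
The operator $\mathcal L(\hat X(x))$ is again diagonal, with entries
$\sqrt{(M-k+1)(N-k+1)x_{k-1}}+k\sqrt{x_k}$ for $k=1,\dots,M$. Inserting these
in eq.~(\ref{delta}) and collecting terms gives
\begin{equation}
\Delta(\hat X(x))=\sum_{k=1}^M k\left(\sqrt{(M-k+1)x_{k-1}}-\sqrt{(N-k+1)x_k}\right)^2 .
\label{deltadiag}
\end{equation}

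Diagonal operators do not always have the smallest error for their singular
values. For $M=1$ and $N=3$, the operator
$\ket{2;1}\bra{1;0}+\ket{1;2}\bra{0;1}$ has $\Delta=0$, whereas
eq.~(\ref{deltadiag}) gives $(1-\sqrt3)^2$. However, the terms of
eq.~(\ref{deltadiag}) with a positive bracket cannot be avoided. With
$[z]_+=\max(z,0)$, define
\begin{equation}
\Phi(x)=\sum_{k=1}^M k\left[\sqrt{(M-k+1)x_{k-1}}-\sqrt{(N-k+1)x_k}\right]_+^2 .
\label{phi}
\end{equation}
{\it For every operator $\hat X$ from $\mathcal H_M$ to $\mathcal H_N$ with
squared singular values $x_0\geq\dots\geq x_M$,}
\begin{equation}
\Delta(\hat X)\geq\Phi(x).
\label{key}
\end{equation}
The rest of this section proves this inequality in three steps. The use of sum
rules for ladder operators in a Schmidt basis is similar to that of Giedke et
al.~\cite{Gie03}. The counting in the third step is related to majorization
arguments for cloning channels \cite{Lie16,Abr26}.

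{\it Reduction to sum rules.} Take the singular value decompositions
\begin{equation}
\hat X=\sum_{i=0}^M s_i\ket{f_i}\bra{e_i},\qquad
\mathcal L(\hat X)=\sum_{m=0}^{M-1}y_m\ket{g_m}\bra{h_m},
\end{equation}
with $s_i=\sqrt{x_i}$. The $\ket{e_i}$ and the $\ket{h_m}$ are orthonormal
bases of $\mathcal H_M$ and $\mathcal H_{M-1}$. Complete the $\ket{f_i}$ to an
orthonormal basis of $\mathcal H_N$ and define
\begin{equation}
u_{mi}=\sum_\sigma|\bra{h_m}\hat a_\sigma\ket{e_i}|^2,\qquad
v_{mi}=\sum_\sigma|\bra{g_m}\hat b_\sigma\ket{f_i}|^2 ,
\end{equation}
with $s_i=u_{mi}=0$ for $M<i\leq N$. On $\mathcal H_n$ we have
$\sum_\sigma\hat a_\sigma^\dagger\hat a_\sigma=n$ and
$\sum_\sigma\hat a_\sigma\hat a_\sigma^\dagger=n+2$. This gives the sum rules
\begin{equation}
\sum_i u_{mi}=M+1,\quad \sum_i v_{mi}=N+1,\quad
\sum_m u_{mi}=M\ \ (i\leq M),\quad \sum_m v_{mi}\leq N .
\label{rules}
\end{equation}
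The last one is an inequality because the $\ket{g_m}$ need not be complete.
By the Cauchy--Schwarz inequality for the sum over $\sigma$,
\begin{equation}
y_m=\sum_i s_i\sum_\sigma\bra{g_m}\hat b_\sigma\ket{f_i}\bra{e_i}\hat a_\sigma^\dagger\ket{h_m}
\leq\sum_i s_i\sqrt{u_{mi}v_{mi}} .
\end{equation}
The sum rules also give
$M(N+1)\|\hat X\|^2=\sum_m(\sum_i s_i^2u_{mi})(\sum_j v_{mj})$. Subtracting
$\sum_m y_m^2$ and using Lagrange's identity, we obtain
\begin{equation}
\Delta(\hat X)\geq\sum_m\sum_{i<j}
\left(s_i\sqrt{u_{mi}v_{mj}}-s_j\sqrt{u_{mj}v_{mi}}\right)^2 .
\label{lagrange}
\end{equation}

{\it Splitting into neighboring singular values.} For $1\leq k\leq M$, put
\begin{equation}
\theta_k=\sqrt{\frac{N-k+1}{M-k+1}},\quad
\delta_k=[s_{k-1}-\theta_ks_k]_+,\quad
\alpha_k=s_{k-1}\delta_k,\quad
\beta_k=\frac{s_k\delta_k}{\theta_k},
\end{equation}
and set $\alpha_k=\beta_k=0$ for $M<k\leq N$. For all $k$, let
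$\gamma_k=s_{k-1}^2-s_k^2-\alpha_k$. Then
\begin{equation}
\alpha_k\geq\beta_k\geq0,\qquad\gamma_k\geq0,\qquad
\beta_k\gamma_k=s_k^2(\alpha_k-\beta_k).
\label{abg}
\end{equation}
These relations are immediate if $\alpha_k=\beta_k=0$. If $\delta_k>0$, they
follow from $\theta_k\geq1$ and $\gamma_k=s_k(\theta_ks_{k-1}-s_k)$.

Fix $i<j$, and let $\bar\alpha,\bar\beta,\bar\gamma$ be the sums of
$\alpha_k,\beta_k,\gamma_k$ over $i<k\leq j$. By the definition of $\gamma_k$,
$s_i^2-\bar\alpha=s_j^2+\bar\gamma\geq0$. By eq.~(\ref{abg}) and
$s_k\geq s_j$,
\begin{equation}
\bar\beta\bar\gamma\geq\sum_{i<k\leq j}\beta_k\gamma_k\geq s_j^2(\bar\alpha-\bar\beta).
\end{equation}
It follows that
\begin{equation}
(s_i^2-\bar\alpha)(s_j^2+\bar\beta)
=(s_j^2+\bar\gamma)(s_j^2+\bar\beta)
\geq s_j^2(s_j^2+\bar\gamma+\bar\alpha)=s_i^2s_j^2 .
\end{equation}
The quadratic form
$(s_i^2-\bar\alpha)\xi^2-2s_is_j\xi\eta+(s_j^2+\bar\beta)\eta^2$ is therefore
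non-negative. In other words, for all real $\xi$ and $\eta$,
\begin{equation}
(s_i\xi-s_j\eta)^2\geq\sum_{i<k\leq j}(\alpha_k\xi^2-\beta_k\eta^2).
\end{equation}
Applying this to each term of eq.~(\ref{lagrange}) gives
\begin{equation}
\Delta(\hat X)\geq\sum_{k=1}^M(\alpha_kC_k-\beta_kC_k'),\qquad
C_k=\sum_m\sum_{i<k\leq j}u_{mi}v_{mj},\quad
C_k'=\sum_m\sum_{i<k\leq j}u_{mj}v_{mi},
\label{cuts}
\end{equation}
where the inner sums now run over $i$ and $j$.

{\it Counting.} Fix $1\leq k\leq M$ and write $\tilde u_m=\sum_{i<k}u_{mi}$ and
$\tilde v_m=\sum_{i<k}v_{mi}$. By eq.~(\ref{rules}),
\begin{equation}
C_k=\sum_m\tilde u_m(N+1-\tilde v_m),\qquad
C_k'=\sum_m(M+1-\tilde u_m)\tilde v_m,
\end{equation}
with $0\leq\tilde u_m\leq M+1$, $0\leq\tilde v_m\leq N+1$,
$\sum_m\tilde u_m=kM$ and $\sum_m\tilde v_m\leq kN$. Taking the difference,
\begin{equation}
C_k'-C_k\leq(M+1)kN-(N+1)kM=k(N-M).
\label{net}
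\end{equation}
Next, label the $M$ values of $m$ so that $\tilde v_m$ is non-increasing. The
total $kM$ of the $\tilde u_m$ equals $(k-1)(M+1)+(M-k+1)$. Hence $C_k$ is
smallest when the first $k-1$ of the $\tilde u_m$ equal $M+1$ and the next one
equals $M-k+1$. All $k$ of these weights are at least $M-k+1$, so
\begin{equation}
C_k\geq(M-k+1)\sum_{m=0}^{k-1}(N+1-\tilde v_m)\geq k(M-k+1).
\label{iso}
\end{equation}
Since $\alpha_k\geq\beta_k\geq0$, eqs.~(\ref{net}) and (\ref{iso}) imply
\begin{eqnarray}
\alpha_kC_k-\beta_kC_k'&=&(\alpha_k-\beta_k)C_k-\beta_k(C_k'-C_k)\nonumber\\
&\geq&k\left[(M-k+1)\alpha_k-(N-k+1)\beta_k\right]
=k(M-k+1)\delta_k^2 .
\end{eqnarray}
The right hand side is the $k$th term of $\Phi(x)$. Together with
eq.~(\ref{cuts}), this proves eq.~(\ref{key}).

\section{Cloning fidelity}
\label{sec:fid}

We can now state the main result. {\it For $d=2$ and $1\leq M\leq N$, the
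maximal fidelity of LOCC protocols that use $\ket\Lambda$ and succeed with
probability $p$ is}
\begin{equation}
\Fmax=\frac{MN+M+N}{N(M+2)}-\frac{1}{pN(M+2)}\,\min_x\Phi(x),
\label{main}
\end{equation}
{\it where the minimum is over all $x_0,\dots,x_M\geq0$ with}
\begin{equation}
t_0(x)=p,\qquad t_k(x)\leq t_k(\lambda)\quad(k=1,\dots,M).
\label{feasible}
\end{equation}
{\it The maximum is attained with one-way communication, and with a success
probability and a fidelity that are the same for all input polarizations.}

For the upper bound, note that
$[\sqrt a-\sqrt b]_+^2=\sup_{c\geq1}\{(1-1/c)a-(c-1)b\}$. Thus $\Phi$ is a
supremum of linear functions, so it is convex and subadditive. For any
protocol, $x=\sum_rx^r$ satisfies eq.~(\ref{feasible}) because of
eq.~(\ref{tails}). By eq.~(\ref{key}),
$\sum_r\Delta(\hat X_r)\geq\sum_r\Phi(x^r)\geq\Phi(x)$. Eq.~(\ref{fid}) then
gives $F\leq\Fmax$.

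To attain the bound, choose among the minimizers of $\Phi$ one with the
smallest value of $\sum_kkx_k$. It exists by compactness, and it satisfies
\begin{equation}
(M-k+1)x_{k-1}\geq(N-k+1)x_k\qquad(k=1,\dots,M).
\label{steep}
\end{equation}
Indeed, suppose this fails for some $k$, and move a small weight from $x_k$ to
$x_{k-1}$. The $k$th term of $\Phi$ stays zero, its neighbors cannot increase,
and eq.~(\ref{feasible}) still holds. Since $\sum_kkx_k$ decreases, this
contradicts the choice of $x$. It follows from eq.~(\ref{steep}) that $x$ is
non-increasing and that $\Delta(\hat X(x))=\Phi(x)$.

The first stage of the protocol prepares, with probability $p$, the
unnormalized state
\begin{equation}
\ket{X}=\sum_n\ket n_R\otimes\hat X\ket n
=\sum_{k=0}^M\sqrt{x_k}\,\ket{M-k;k}_R\ket{N-k;k}_B,
\label{resource}
\end{equation}
where $\hat X=\hat X(x)$ and $\ket n$ runs over the Fock basis of
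$\mathcal H_M$. By Nielsen's theorem \cite{Nie99}, a pure state of finite
Schmidt rank can be converted into another with certainty, by one-way LOCC, if
no tail sum of the ordered Schmidt coefficients increases. Alice and Bob can
thus obtain the coefficients $(x_0+1-p,x_1,\dots,x_M)$. A filter on Alice's
side that attenuates the first component then yields eq.~(\ref{resource}).

If $\ket\Lambda$ has infinite Schmidt rank, one preliminary step is needed.
Choose $K>M$ with $t_K(\lambda)\leq\lambda_M$. Alice performs the measurement
with operators
$\sqrt{\lambda_l/t_K(\lambda)}\sum_{i<K}\ket i\bra i+\ket l\bra l$, for
$l\geq K$. Every outcome leaves the coefficients
$\lambda_0,\dots,\lambda_{K-1},t_K(\lambda)$. After ordering, their tail sums
for $k\leq M$ are the same as before.

The second stage is a covariant teleportation, a standard construction
\cite{Bra00,Chi09}. Let $\hat U$ denote a polarization rotation acting on all
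photons of a beam. By Schur's lemma, the vectors
\begin{equation}
\ket{\Theta_U}=\sqrt{D_M}\sum_n\hat U\ket n_A\otimes\ket n_R
\end{equation}
resolve the identity with respect to the normalized Haar measure. Alice
performs this measurement and announces $U$, and Bob applies $\hat U$. The
transfer operator is
\begin{equation}
\hat T_U=\sqrt{D_M}\,\hat U\hat X\hat U^\dagger .
\end{equation}
The resulting operation commutes with rotations, so all inputs are treated
alike. Since $\mathcal L(\hat U\hat X\hat U^\dagger)=\hat U\mathcal L(\hat X)\hat U^\dagger$,
the total error is $\Delta(\hat X)=\Phi(x)$. This completes the proof of
eq.~(\ref{main}).

Two known results provide checks. Without entanglement, $x=(p,0,\dots,0)$ and
$\Fmax=(M+1)/(M+2)$, the limit of state estimation \cite{Mas95}. For
$M=N=p=1$ and a two-qubit resource,
$\Fmax=2(1+\sqrt{\lambda_0\lambda_1})/3$, the optimal teleportation fidelity
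\cite{Ban00}.

Eq.~(\ref{main}) also shows when optimal clones can be delivered. Define the
probability distribution
\begin{equation}
\mu_k=\binom{N-k}{N-M}\Big/\binom{N+1}{M},\qquad
t_k(\mu)=\prod_{l=0}^{k-1}\frac{M-l}{N+1-l}\qquad(k=0,\dots,M).
\label{mu}
\end{equation}
Because $\mu_k/\mu_{k-1}=(M-k+1)/(N-k+1)$, we have $\Phi(x)=0$ exactly when
$x_k/\mu_k$ is non-decreasing. In that case $t_k(x)/t_k(\mu)$, which is a
weighted mean of the ratios $x_i/\mu_i$ with $i\geq k$, is at least the overall
mean $p$. Equality holds for $x=p\mu$. The largest success probability
compatible with $F=\Fopt$ is therefore
\begin{equation}
p_{\mathrm{opt}}=\min_{0\leq k<D_M}\frac{t_k(\lambda)}{t_k(\mu)} .
\label{popt}
\end{equation}
For $M=1$ this is $\min\{1,(N+1)(1-\lambda_0)\}$, compared with
$2(1-\lambda_0)$ for the scheme of ref.~\cite{Ara17} at Schmidt rank two.
Deterministic optimal cloning needs only the Schmidt coefficients $N/(N+1)$
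and $1/(N+1)$. This is $0.918$ ebit for $N=2$, and it tends to zero for large
$N$.

These limits also apply to telecloning with separate receivers. If the state
(\ref{resource}) is distributed directly, each of its $N$ photons can go to a
different receiver, because $\hat U$ acts on each photon individually.
Conversely, nothing is gained from $N$ distinguishable output qubits outside
the symmetric subspace. Their mean fidelity is $1/2+\langle\hat J_\psi\rangle/N$,
where $\hat J_\psi$ is the total spin along the input Bloch vector. A single
receiver could measure the total spin $N'/2$, transfer the spin state to
$\mathcal H_{N'}$, and apply the optimal $N'\to N$ cloner, which multiplies the
mean spin by $(N+2)/(N'+2)\geq1$ \cite{Bru98}. For those $N'$ whose average
contribution to $\langle\hat J_\psi\rangle$ is not positive, he would output
unpolarized photons instead. The result lies in $\mathcal H_N$ and has at least
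the original fidelity.

\section{Teleportation with four-mode squeezed light}

The entangled state of two-channel CV teleportation is
\begin{equation}
\ket{\mathrm{EPR}(q)}=(1-q^2)\sum_{n_H,n_V}q^{n_H+n_V}\ket{n_H;n_V}_R\ket{n_H;n_V}_B .
\end{equation}
Its Schmidt coefficients are $\lambda_0q^{2n}$ with multiplicity $n+1$, where
$\lambda_0=(1-q^2)^2$. For a single input photon, eq.~(\ref{feasible}) only
requires $x_0+x_1=p$ and $x_1\leq q^2(2-q^2)$, and $\Phi$ is smallest for the
largest allowed $x_1$. Without post-selection ($p=1$), we obtain
\begin{equation}
\Fmax=\frac{2N+1}{3N}-\frac{1}{3N}\left[1-q^2-q\sqrt{N(2-q^2)}\right]_+^2 .
\label{single}
\end{equation}

This is strictly larger than the post-selected fidelity (\ref{cv}) for all $N$
and all $0<q<1$. To see this, let $E$ be the expression in the square brackets.
We need $[E]_+^2<(N+2)\nu^2/(N+2\nu^2)$. For $N\geq2$, we have
$\sqrt{N(2-q^2)}\geq2-q$, so $E\leq1-2q<\nu$, while the right hand side is at
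least $\nu^2$. For $N=1$, the right hand side is $3(1-q)^2/(3-2q+3q^2)$. If
$q\leq2/3$, this is at least $(1-q)^2$, while $E<1-q$. If $q>2/3$, then $E<0$.

Eq.~(\ref{single}) reaches the optimal cloning fidelity at finite squeezing,
and the threshold can be found for every $M$. Any coefficient $\lambda_k$ is
followed by at least $l+1$ coefficients equal to $\lambda_kq^{2l}$, for each
$l\geq1$. Hence
\begin{equation}
t_k(\lambda)\geq\lambda_k\sum_{l\geq0}(l+1)q^{2l}=\lambda_k/\lambda_0 .
\end{equation}
This gives $t_{k+1}(\lambda)\geq(1-\lambda_0)t_k(\lambda)$, and so
$t_k(\lambda)\geq(1-\lambda_0)^k$. On the other hand, eq.~(\ref{mu}) gives
$t_k(\mu)\leq[M/(N+1)]^k$. Both bounds are equalities for $k=1$, so the
condition $t_1(\lambda)\geq t_1(\mu)$ implies $t_k(\lambda)\geq t_k(\mu)$ for
all $k$. By eq.~(\ref{popt}), {\it optimal $M\to N$ clones can be delivered
with certainty if and only if}
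\begin{equation}
(1-q^2)^2\leq1-\frac{M}{N+1}.
\label{threshold}
\end{equation}
For $M=N=1$ this is Nielsen's condition for extracting one Bell pair.
Teleporting the photon perfectly and cloning it afterwards thus requires
5.26 dB of squeezing for every $N$, where the squeezing is $-10\log_{10}\nu$.
The threshold (\ref{threshold}) is lower for every $N\geq2$.

It remains to compare with the gain-tuned CV teleporter of ref.~\cite{Hof06}.
At gain $1/q$, the transfer operator for the homodyne outcome $\vec\beta$ is
$\hat T=\pi^{-1}(1-q^2)\hat D(\vec\beta/q)\,q^{\hat n}\hat D(-\vec\beta)$, where
$\hat D$ is the two-mode displacement and $\hat n$ is the total photon number.
It obeys $\hat T\hat a_\psi^\dagger=q\,\hat b_\psi^\dagger\hat T$. A vacuum
input becomes a coherent state of amplitude $(1/q-q)\vec\beta$, with weight
proportional to $e^{-(1-q^2)|\vec\beta|^2}$. These average to the thermal state
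$q^4(1-q^2)^{\hat n}$. A single photon therefore becomes
$q^6\,\hat b_\psi^\dagger(1-q^2)^{\hat n}\hat b_\psi$, which contains $N$
optimal clones with probability
\begin{equation}
P_{1/q}(N)=\frac{N(N+1)}{2}\,q^6(1-q^2)^{N-1}.
\label{pgain}
\end{equation}
For $N=2$ this never exceeds $81/256$. The best possible value is
\begin{equation}
p_{\mathrm{opt}}=\min\{1,(N+1)q^2(2-q^2)\},
\end{equation}
which is of order $q^2$ instead of $q^6$ for weak squeezing.
Table~\ref{tab} compares the three protocols.

\begin{table}[htbp]
\caption{Single photon input at the threshold (\ref{threshold}). The unit gain
entries are evaluated from eq.~(\ref{cv}) and
$p=(N+1)(N+2\nu^2)\nu^{N-1}/[2(1+\nu)^{N+3}]$ \cite{Ide05,Ide07}. The
probabilities at gain $1/q$ are evaluated from eq.~(\ref{pgain}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & \multicolumn{2}{c}{CV, unit gain} & \multicolumn{2}{c}{CV, gain $1/q$}
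 & \multicolumn{2}{c}{Optimal protocol}\\
$N$ & Squeezing & $F$ & $p$ & $F$ & $p$ & $F$ & $p$\\
\hline
1 & 5.26 dB & 0.925 & 0.415 & 1     & 0.025 & 1     & 1\\
2 & 3.98 dB & 0.787 & 0.259 & 0.833 & 0.015 & 0.833 & 1\\
3 & 3.33 dB & 0.743 & 0.150 & 0.778 & 0.011 & 0.778 & 1\\
4 & 2.93 dB & 0.721 & 0.084 & 0.750 & 0.008 & 0.750 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Extension to more than two modes}

Section~\ref{sec:form} holds for any $d$. So does the protocol of
Sec.~\ref{sec:fid}, with $U$ ranging over $SU(d)$. It realizes the total error
$\Delta(\hat X)$ with probability $\|\hat X\|^2$ for any operator $\hat X$ whose
squared singular values satisfy $t_k(x)\leq t_k(\lambda)$ for all $k$. This
allows us to solve two further cases.

The first is a single input photon. Here
$\mathcal L(\hat X)=\sum_is_i\hat b_{e_i}\ket{f_i}$ is a vector in
$\mathcal H_{N-1}$, where $\hat b_{e_i}$ annihilates a photon in the mode
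$e_i$. Let $\ket\chi$ be a unit vector along it, and put
$n_i=\bra\chi\hat b_{e_i}^\dagger\hat b_{e_i}\ket\chi$, so that
$\sum_in_i=N-1$. Define $x_i'=x_i/(1+n_i)$ for $i\geq1$, and
$x_0'=x_0+\sum_{i\geq1}n_ix_i'$. Then $x'$ has the same total as $x$, and its
tail sums are no larger. Two applications of the Cauchy--Schwarz inequality
give
\begin{eqnarray}
\|\mathcal L(\hat X)\|&\leq&\sum_i\sqrt{x_i(1+n_i)}
=\sqrt{x_0(1+n_0)}+\sum_{i\geq1}\sqrt{n_ix_i'}\sqrt{n_i}+\sum_{i\geq1}\sqrt{x_i'}
\nonumber\\
&\leq&\sqrt{Nx_0'}+\sum_{i\geq1}\sqrt{x_i'} .
\label{qudit}
\end{eqnarray}
The square of the last expression is concave and homogeneous of degree one in
$x'$, so it is superadditive when we sum over the records $r$. For any $x'$,
the value (\ref{qudit}) is attained by the operator that maps a photon in mode
$i$ to $\sqrt{x_i'}$ times the Fock state with this photon and $N-1$ more in
mode $0$. Sorting $x'$ can only lower its tail sums, so the protocol applies to
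this operator. Hence
\begin{equation}
\Fmax=\frac{1}{d+1}+\frac{1}{pN(d+1)}\,\max_x
\Big(\sqrt{Nx_0}+\sum_{i=1}^{d-1}\sqrt{x_i}\Big)^2,
\label{quditmain}
\end{equation}
where $x\geq0$ satisfies $t_0(x)=p$ and $t_k(x)\leq t_k(\lambda)$ for
$1\leq k<d$. For $p=1$, this maximization has the form solved by Vidal,
Jonathan and Nielsen for approximate state conversion \cite{Vid00}.

For $d$ equally squeezed pairs of modes, $\lambda_0=(1-q^2)^d$ and
$\lambda_1=\dots=\lambda_d$. This implies
$t_k(\lambda)\geq(d-k)(1-\lambda_0)/(d-1)$ for $1\leq k<d$. At $p=1$, the
optimal choice $x_1=\dots=x_{d-1}$ is therefore allowed for every
$x_0\geq\lambda_0$, and eq.~(\ref{quditmain}) becomes
\begin{equation}
\Fmax=\frac{2N+d-1}{N(d+1)}
-\frac{1}{N(d+1)}\left[\sqrt{(d-1)\lambda_0}-\sqrt{N(1-\lambda_0)}\right]_+^2 .
\end{equation}

The second case is optimal cloning for arbitrary $M$ and $d$. Expanding the
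norms and using the commutation relations shows that
\begin{equation}
\Delta(\hat X)=\sum_{\sigma<\tau}
\|\hat b_\sigma^\dagger\hat X\hat a_\tau^\dagger-\hat b_\tau^\dagger\hat X\hat a_\sigma^\dagger\|^2 .
\end{equation}
Represent states as polynomials in variables $z_\sigma$ that stand for the
creation operators. Then $\Delta(\hat X)=0$ means that
$z_\sigma\hat X(z_\tau g)=z_\tau\hat X(z_\sigma g)$ for all $g$ of degree
$M-1$. Thus $\hat X(w)/w$ is the same rational function $\chi$ for all
monomials $w$ of degree $M$. Since $\chi z_\sigma^M$ is a polynomial for every
$\sigma$, so is $\chi$. The error-free operators are therefore exactly the
multiplications by a state $\chi$ of $N-M$ photons.

For these operators, $\hat X\hat X^\dagger$ is proportional to
$\hat S(\ket\chi\bra\chi\otimes\hat1^{\otimes M})\hat S$, where $\hat S$
projects onto the symmetric subspace of $N$ particles. Lieb and Solovej
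\cite[Theorem 4.2]{Lie16} proved that the normalized eigenvalues of this
operator are majorized by those obtained when all photons of $\chi$ occupy one
mode. The latter are
\begin{equation}
\binom{N-l}{N-M}\Big/\binom{N+d-1}{M}
\quad\mbox{with multiplicity}\quad\binom{l+d-2}{l},\qquad l=0,\dots,M .
\end{equation}
Let $\mu$ be the ordered list of these $D_M$ numbers. Every error-free operator
then has $t_k(x)\geq\|\hat X\|^2t_k(\mu)$, with equality when $\chi$ occupies
one mode. By eq.~(\ref{tails}) and the protocol above, eq.~(\ref{popt}) holds
for all $d$.

\section{Conclusions and Outlook}

We have determined the exact trade-off between entanglement, success
probability and fidelity for the transfer of $M$ equally polarized photons to
$N$ remote clones. The optimization over all LOCC protocols reduces to the
convex problem (\ref{main}) in $M$ free variables, which depends only on the
$M$ largest Schmidt coefficients. For squeezed light, both the excess errors
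and the random photon number of accidental cloning can be removed once the
threshold (\ref{threshold}) is reached. Below it, eq.~(\ref{single}) gives the
best deterministic fidelity for a single photon.

The optimal protocol uses non-Gaussian local operations, and we have not given
an optical implementation of them. It would be useful to know how closely
linear optics and photon counting can approach the limit. Two theoretical
cases also remain open: mixed entangled states, such as squeezed light after
losses, and the fidelity below threshold when both $M>1$ and $d>2$.

\end{document}
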